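\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheoremstyle{lck}{\medskipamount}{\medskipamount}{\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{lck}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\newcommand{\rmax}{\operatorname{max}_\tau}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:} }
\renewcommand{\phi}{\varphi}
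\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Positivity of singular LCK potentials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $M$ be a compact complex manifold of dimension at least 2, and $L$ an
oriented flat real line bundle on $M$. A singular LCK potential is an
$L$-valued distribution whose complex Hessian dominates a Hermitian form.
Its sign and its singularities are arbitrary, and $M$ is not assumed to be
LCK. We prove that $M$ has such a potential if and only if it is a
modification, over finitely many points, of an LCK manifold with a smooth
positive potential. If the polar set contains no rational curve, then $M$
itself has a positive potential. For smooth potentials this is a theorem of
Ornea and Verbitsky. We also show that the Hessian needs to be controlled
only where the potential is non-negative, and that strict plurisubharmonicity
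where it is positive is not enough.
\end{abstract}

\tableofcontents

\section{Introduction}

A locally conformally K\"ahler (LCK) form is a K\"ahler form with
coefficients in an oriented flat real line bundle $L$. The operator $dd^c$
acts on sections of $L$, and a section $\phi$ with $dd^c\phi>0$ is called an
{\bf LCK potential}. Compact manifolds with a \emph{positive} potential are
well understood: in dimension at least 3 they are the submanifolds of linear
Hopf manifolds (\cite{OV1}). A potential may change sign, but Ornea and
Verbitsky proved that a compact manifold with a smooth potential always has a
positive one (\cite{OV2}; see also \cite[Chapter 19]{OV4}).

In K\"ahler geometry, one passes from biholomorphic to bimeromorphic
statements by replacing forms with currents. A compact manifold with a
K\"ahler current is bimeromorphic to a K\"ahler manifold (\cite{DP}), and to
a projective one if the current has integral class (\cite{JS}). Ornea,
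Verbitsky and Vuletescu introduced LCK currents and asked whether they
characterize the manifolds bimeromorphic to LCK ones
(\cite[Question 1.8]{OVV1}). Recent work has clarified the twisted
Bott-Chern cohomology (\cite{PS}) and the pseudoeffectivity of $L$
(\cite{PSY}), but it concerns manifolds which already have a smooth LCK
metric.

The aim of this paper is to extend the positivity theorem of \cite{OV2} to
arbitrary distributions. The result is more rigid than its K\"ahler analogue.
If $dd^c\phi$ dominates a Hermitian form, then $M$ is obtained from a
\emph{smooth} LCK manifold with positive potential by a modification over
\emph{finitely many points}. The converse holds too. In particular, the
question of \cite{OVV1} has a positive answer for currents with vanishing
Bott-Chern class, whatever the monodromy of $L$ is.

The proof in \cite{OV2} rests on the fact that the set $\{\phi<0\}$ is Stein.
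For singular $\phi$ one only gets a strictly pseudoconvex domain, which can
have an exceptional set $E$. Two things may then go wrong. The bundle $L$ may
have monodromy on $E$, as it does on the cycles of rational curves in
Inoue-Hirzebruch surfaces. Also, the contraction of $E$ may be singular.
Neither can be excluded by looking at a neighbourhood of $E$. In the first
case there is no evident compact strictly pseudoconvex hypersurface in the
covering of $M$, and so the filling theorem used in \cite{OV1} does not apply.

Instead we construct holomorphic functions on the covering directly, in all
dimensions $\geq 2$. The scheme (an estimate outside a compact set, followed
by peak functions) is that of Marinescu and Dinh \cite{MD}. The estimate
comes from the Fourier transform on periodic ends, as in Taubes \cite{T}, and
from a generic vanishing theorem of the kind known for manifolds with
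potential (\cite{OVV2}). The base ideal of these functions is periodic, while
their Monge-Amp\`ere mass at one end of the covering is finite. Comparing
these two facts excludes monodromy on $E$.

Section \ref{s:lck} contains the definitions and the main result, and Section
\ref{s:classical} lists the classical theorems we use. Section \ref{s:glue}
deals with smoothing and gluing. In Section \ref{s:neg} we show that a
singular potential is positive somewhere. Holomorphic functions are
constructed in Section \ref{s:fun}. In Section \ref{s:last} we contract $E$,
finish the proof, and give an example which shows the limits of the theorem.

\section{LCK geometry and singular potentials}\label{s:lck}

\subsection{LCK manifolds with potential}

Throughout, $M$ is a compact connected complex manifold of dimension
$n\geq2$, $\omega$ is a fixed Hermitian form, and $\theta$ is a closed real
1-form. We normalize $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\db$. Thus a metric
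$|h|^2e^{-\lambda}$ on a line bundle has curvature $dd^c\lambda$.

Let $\tilde M$ be the smallest covering on which $\theta$ becomes exact, and
write $\theta=-df$ there. The preimage of $X\subset M$ is denoted by
$\tilde X$. A function or distribution $\phi$ on $M$ corresponds to the {\bf
automorphic} function $\tilde\phi:=e^f\phi$ on $\tilde M$. We put
\[
\cL\phi:=d_\theta d^c_\theta\phi=e^{-f}dd^c\tilde\phi .
\]
Replacing $(\theta,\phi)$ by $(\theta+dg,e^g\phi)$ does not change
$\tilde\phi$, so only the class $[\theta]$ matters.

\begin{definition}
An {\bf LCK potential} is a smooth function $\phi$ with $\cL\phi>0$. The form
$\cL\phi$ is then an LCK form with Lee form $\theta$. The potential is {\bf
positive} if $\phi>0$ everywhere.
\end{definition}

\begin{theorem}[\cite{OV2}]\label{t:OV}
If $M$ has an LCK potential, then it has a positive one.
\end{theorem}

\subsection{Singular LCK potentials}

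\begin{definition}
A {\bf singular LCK potential} is a real distribution $\phi$ such that
$\cL\phi\geq\omega$ in the sense of currents.
\end{definition}

Whenever $\cL\phi\geq0$, the distribution $\tilde\phi$ is a plurisubharmonic
(psh) function. We then identify $\phi$ with its upper semicontinuous
representative, which is bounded above.

A holomorphic map $\mu:M\to M_0$ onto a normal compact complex space is a
{\bf modification over a finite set} $S\subset M_0$ if it restricts to an
isomorphism $M\setminus\mu^{-1}(S)\to M_0\setminus S$. Our main result is the
following.

\begin{theorem}\label{t:main}
Let $M$ be a compact connected complex manifold, $\dim_\C M\geq2$, and
$\theta$ a closed real 1-form. The following are equivalent.
\begin{enumerate}
\item[(i)] $M$ has a singular LCK potential.
\item[(ii)] For some $0<p<1$ there is a non-zero $u\in L^1(M)$ with $u\geq0$
and $\cL u\geq u^p\omega$.
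\item[(iii)] There is a smooth function $\phi$, positive somewhere, such that
$\cL\phi>0$ on the set $\{\phi\geq0\}$.
\item[(iv)] There is a modification $\mu:M\to M_0$ over a finite set, where
$M_0$ is a smooth LCK manifold with a positive potential, whose Lee class
pulls back to $[\theta]$.
\end{enumerate}
\end{theorem}

The proof is completed in Subsection \ref{s:proof}. The following corollary
contains Theorem \ref{t:OV}, where the polar set is empty.

\begin{corollary}
Let $\phi$ be a singular LCK potential such that $\{\phi=-\infty\}$ contains
no rational curve. Then $M$ admits an LCK metric with a positive potential and
Lee form $\theta$. For $n\geq3$, it embeds in a linear Hopf manifold.
\end{corollary}

\begin{proof}
Any non-constant map $\mathbb P^1\to M$ lifts to $\tilde M$. The pullback of
$\tilde\phi$ cannot be strictly subharmonic on $\mathbb P^1$, so it equals
$-\infty$. Therefore $M$ has no rational curves. A non-trivial modification
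of a smooth manifold contains rational curves, since it is dominated by a
sequence of blow-ups with smooth centres. Hence $M=M_0$. The embedding is
provided by \cite{OV1}.
\end{proof}

\begin{remark}
Automorphy can be replaced by a one-sided bound. Suppose that on some covering
of $\tilde M$ there is a function $\Phi\leq Ce^f$ with
$dd^c\Phi\geq e^f\omega$. Take the supremum of $e^{-f}\Phi$ over each fibre
of the projection to $M$. Its upper regularization is a singular LCK
potential, so Theorem \ref{t:main} applies.
\end{remark}

\begin{remark}
The theorem becomes false if $\{\phi\geq0\}$ is replaced by $\{\phi>0\}$ in
(iii), or if any exponent $p>1$ is allowed in (ii). In that case $M$ need not
even be bimeromorphic to an LCK manifold with potential (Example
\ref{e:sharp}). We do not know what happens at $p=1$.
\end{remark}

\section{Classical theorems of complex analysis}\label{s:classical}

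We quote the results which will be used without proof.

\begin{theorem}[Grauert, \cite{G}]\label{t:grauert}
Let $D\subsetneq M$ be an open set with smooth strictly pseudoconvex boundary.
Then $D$ has a largest compact analytic subset $E$ without isolated points,
called the {\bf exceptional set}. Contracting each connected component of $E$
to a point turns $D$ into a normal Stein space.
\end{theorem}

\begin{theorem}[Hironaka's Chow lemma \cite{Hi} and resolution]\label{t:hir}
Let $\mu:M\to M_0$ be a modification over a finite set $S$, and $\mathcal I$
a coherent ideal with zeros in $\mu^{-1}(S)$. There is a smooth modification
$M'\to M$, which is an isomorphism outside $\mu^{-1}(S)$, with the following
properties. The ideal $\mathcal I\calo_{M'}$ is invertible. The preimage $E'$
of $S$ is a divisor with simple normal crossings. It is the support of an
effective divisor $B$ such that $\calo(-B)$ has positive curvature near $E'$.
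\end{theorem}

\begin{theorem}[\cite{AG}, {\cite[Chapters VII, VIII]{D}}]\label{t:van}
\ \\
(a) (Andreotti-Grauert) Let $P$, $F$ be line bundles on $M$. If the curvature
of $P$ has at least $n-1$ positive eigenvalues everywhere, then
$H^q(M,F\otimes P^k)=0$ for $q\geq2$ and $k\gg0$.\\
(b) (Nakano) If $D$ has a smooth psh exhaustion function and $P$ is a positive
line bundle on $D$, then $H^1(D,K_D\otimes P)=0$.
\end{theorem}

For forms with values in a Hermitian line bundle, put
$Q(\alpha):=\|\db\alpha\|^2+\|\db^*\alpha\|^2$. A {\bf test form} is a smooth
form with compact support.

\begin{theorem}[\cite{Ho}, \cite{FK}, {\cite[Chapters 1, 3]{MM}}]\label{t:L2}
\ \\
(a) Let $X$ be $M$ or a smooth strictly pseudoconvex domain in $M$, and $F$ a
Hermitian line bundle on $M$ with $H^1(X,F)=0$. Then
$\|\alpha\|^2\leq CQ(\alpha)$ for all $F$-valued $(0,1)$-forms on $X$ in the
domains of $\db$ and $\db^*$.\\
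(b) There is a constant $C_0=C_0(M,\omega)$ such that
$\|\alpha\|^2\leq Q(\alpha)$ for test $(0,1)$-forms with values in any line
bundle of curvature $\geq C_0\omega$ on an open subset of $\tilde M$.\\
(c) On a complete Hermitian manifold, test forms are dense in the maximal
domains of $\db$, $\db^*$ and $\db+\db^*$. If $\|\alpha\|^2\leq CQ(\alpha)$
for all test $(0,1)$-forms supported outside a fixed compact set, then $\db$
has closed range on $L^2$ sections.
\end{theorem}

\section{Smoothing and gluing of LCK potentials}\label{s:glue}

\subsection{A homogeneous regularized maximum}

We use a multiplicative version of Demailly's regularized maximum, which
commutes with multiplication by $e^f$. Let $0<\tau\leq\frac1{10}$, and let
$\varrho$ be a smooth probability density with mean 1 supported in
$[1-\tau,1+\tau]$. For $x\in\R^m$ with $x^*:=\max_i x_i>0$, put
\[
\rmax(x):=\int\max_i(t_ix_i)\prod_i\varrho(t_i)\,dt_i .
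\]
This function is convex, non-decreasing and homogeneous of degree 1, and
$x^*\leq\rmax(x)\leq(1+\tau)x^*$. An entry $x_i<(1-2\tau)x^*$ can be deleted
without changing the value. We call the other entries {\bf active}. They are
positive, and the substitution $y_i=t_ix_i$ shows that $\rmax$ is smooth.

\begin{claim}\label{c:max}
Let $\phi_i$ be smooth functions with $\max_i\phi_i>0$. If
$\cL\phi_i\geq c\,\omega$, $c>0$, at a point for all active entries, then
$\cL\rmax(\phi_i)\geq\frac c2\omega$ at this point.
\end{claim}

\begin{proof}
We have $e^f\rmax(\phi_i)=\rmax(\tilde\phi_i)$. By convexity,
$\cL\rmax(\phi_i)\geq\sum_i(\partial_i\rmax)\,\cL\phi_i$. The partial
derivatives are non-negative, and their sum is at least $1-\tau$.
\end{proof}

\subsection{Smoothing}

The next proof follows the method of B\l ocki and Ko\l odziej \cite{BK}.

\begin{proposition}\label{p:smooth}
In Theorem \ref{t:main}, (ii) implies (iii).
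\end{proposition}

\begin{proof}
{\bf Step 1:} The function $u$ is bounded. We show that its mean oscillation
on balls of radius $\delta$ tends to 0 uniformly as $\delta\to0$. It suffices
to treat a bounded psh function $v$ in a chart. The supremum $m(\delta)$ of
$v$ on $\overline{B(x,\delta)}$ is convex and non-decreasing in $\log\delta$,
so $m(3\delta)-m(\delta)=O(1/|\log\delta|)$. Let $y$ be a point where the
supremum $m(\delta)$ is attained. The submean inequality on $B(y,2\delta)$
shows that the average of $m(3\delta)-v\geq0$ over $B(x,\delta)$ is at most
$4^n(m(3\delta)-m(\delta))$.

\step2 Cover $M$ by finitely many coordinate balls $U_i$, with $\theta=-df_i$
near $\overline U_i$. Let $u_i$ be $e^{-f_i}$ times the standard mollification
of $e^{f_i}u$ at scale $\delta$. Then $u_i\geq u$. By Step 1 and the
inequality $|a^p-b^p|\leq|a-b|^p$, we have, uniformly as $\delta\to0$,
\[
u_i-u_j=o(1)\ \text{ on }U_i\cap U_j,\qquad
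\cL u_i\geq(u_i^p-o(1))\,\omega .
\]
Choose $\chi_i\in C_c^\infty(U_i)$, $0\leq\chi_i\leq1$, such that the sets
$\{\chi_i=1\}$ cover $M$. Fix a small $\epsilon>0$, then $\tau$ with
$4\tau(\sup u+2\epsilon)<\epsilon$, and then a small $\delta$. Put
\[
w(x):=\rmax\bigl(u_i(x)+\epsilon\chi_i(x):\ x\in U_i\bigr).
\]
An entry with $\chi_i(x)=0$ is not active, so $w$ is smooth. On
$\{w\geq3\epsilon\}$ every active entry has $u_i\geq\epsilon$, and hence
\[
\cL(u_i+\epsilon\chi_i)\geq(\epsilon^p-C\epsilon-o(1))\,\omega
\geq\tfrac12\epsilon^p\omega .
\]
By Claim \ref{c:max}, $\cL w\geq\frac14\epsilon^p\omega$ on this set. Since
$p<1$ and $w\geq u$, the function $\phi:=w-3\epsilon$ satisfies (iii) when
$\epsilon$ is small.
\end{proof}

\subsection{Gluing along the negative locus}\label{s:setup}

Let $\phi$ satisfy (iii). Subtracting a small constant, we may assume that $0$
is a regular value. As observed in \cite{OV2}, the set $D_0:=\{\phi<0\}$ is
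then strictly pseudoconvex, because its boundary is defined locally by the
strictly psh function $e^f\phi$. Let $E$ be its exceptional set. (Both $D_0$
and $E$ may be empty.) Contracting $E$ gives a modification
\[
\mu:M\to M_0
\]
over a finite set $S$, where $M_0$ is normal and $M_0\setminus S$ is smooth.

For small $c>0$ the sets $\{\phi<c'\}$, $0\leq c'\leq2c$, are strictly
pseudoconvex. By the maximum principle they all have the exceptional set $E$.
Put $D_1:=\{\phi<c\}$. By Theorem \ref{t:grauert}, there is a smooth strictly
psh function $\rho$ on a neighbourhood of $\mu(\overline D_1)$. We use the
same letter for its pullback to $M$.

\begin{proposition}\label{p:glue}
Let $v\geq0$ be a smooth function near $\overline D_1$, with $v>0$ and
$\cL v>0$ outside $E$. Then there is a smooth function $u$ on $M$, equal to a
positive multiple of $v$ on $\overline D_0$, with $u>0$ and $\cL u>0$ outside
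$E$.
\end{proposition}

\begin{proof}
Choose $\epsilon>0$ with $\epsilon v<c/2$ on $\overline D_1$. The function
$\rmax(\epsilon v,\phi)$ on $D_1\setminus E$ equals $\epsilon v$ on
$\overline D_0\setminus E$ and equals $\phi$ near $\partial D_1$. Extend it by
$\epsilon v$ on $E$ and by $\phi$ outside $D_1$. The entry $\phi$ is active
only where it is positive, so Claim \ref{c:max} applies.
\end{proof}

\section{Negative singular potentials}\label{s:neg}

We use the following inequality, which is obtained by mollification. If
$dd^cv\geq\beta$ for a smooth form $\beta\geq0$, and $\kappa$ is convex and
non-decreasing with left derivative $\kappa'$, then
\begin{equation}\label{eq:convex}
dd^c\kappa(v)\geq\kappa'(v)\,\beta .
\end{equation}

For smooth $\phi$, the next statement is proven in \cite{OV2} by an argument
of M.~Toma, using the function $-\log(-\tilde\phi)$. We add a capacity
estimate near the poles. (One could also invoke the singular Morse
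inequalities of \cite{P}.)

\begin{theorem}\label{t:neg}
A singular LCK potential is positive at some point.
\end{theorem}

\begin{proof}
Suppose that $\phi\leq0$. Replacing $\phi$ by a large multiple of
$2\phi-\epsilon$, we may assume that $\phi\leq-1$. Put $\psi:=-\log(-\phi)$
and $\alpha:=-dd^cf$. The form $\alpha$ descends to an exact form on $M$, and
$\psi-f=-\log(-\tilde\phi)$ is psh. For $R\geq1$, the function
$\psi_R:=\max(\psi,-R)$ is bounded and satisfies $dd^c\psi_R\geq-C\omega$,
with $C$ independent of $R$. The Bedford-Taylor product
$\sigma_R:=(\alpha+dd^c\psi_R)^n$ is a signed measure of total mass
$\int_M\alpha^n=0$.

By plurifine locality (\cite{BT2}), on $\{\psi>-R\}$ the measure $\sigma_R$
agrees locally with $(dd^cv)^n$, where $v=\max(\psi-f,-R')$ and $R'\gg R$. By
\eqref{eq:convex}, $dd^cv\geq\omega/|\phi|$ on this set. Mollifying $v$ and
applying Fatou's lemma, we see that $(dd^cv)^n$ dominates the $n$-th power of
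the absolutely continuous part of $dd^cv$. Hence
$\sigma_R\geq|\phi|^{-n}\omega^n$ on $\{\psi>-R\}$.

The complement of this set is $\{\phi\leq-e^R\}$. By the
Chern-Levine-Nirenberg inequality, its Monge-Amp\`ere capacity in any fixed
coordinate ball is $O(e^{-R})$ (\cite{BT1}, \cite[Chapter III]{D}). Locally,
$\psi_R-f$ is a difference of two psh functions of size $O(R)$. So the total
variation of $\sigma_R$ on the complement is $O(R^ne^{-R})$. Letting
$R\to\infty$, we get $0\geq\int_M|\phi|^{-n}\omega^n>0$, which is absurd.
\end{proof}

\begin{corollary}\label{c:12}
In Theorem \ref{t:main}, (i) implies (ii).
\end{corollary}

\begin{proof}
The function $\phi^+:=\max(\phi,0)$ is bounded. It is non-zero in $L^1$, by
Theorem \ref{t:neg} and the submean inequality. By \eqref{eq:convex},
$\cL\phi^+\geq\mathbf 1_{\{\phi>0\}}\omega$. A large multiple of $\phi^+$
satisfies (ii).
\end{proof}

\section{Holomorphic functions on the covering}\label{s:fun}

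In this section and in Subsections \ref{s:mono} and \ref{s:smooth}, we assume
(iii) and keep the notation of Subsection \ref{s:setup}. We also assume that
\emph{the class $[\theta]$ is rational}. It is non-zero, since otherwise
$\tilde\phi$ would attain a positive maximum at a point where it is strictly
psh. Therefore the deck group of $\tilde M$ is generated by one element
$\gamma$, with
\[
f\circ\gamma=f+\ell,\qquad \ell>0,
\]
and $f$ is proper. We may replace $M$ by a smooth modification which is an
isomorphism outside $E$. This affects neither (iii) nor $M_0$.

\subsection{Cohomology of flat line bundles}

\begin{lemma}\label{l:u}
After such a modification, there are an effective divisor $B$ with support $E$
and a metric on $\calo(B)$ such that the squared norm $u:=|s_B|^2$ of the
canonical section has the following properties.\\
(a) The form $\Theta:=dd^c\log\tilde u$ extends smoothly to $M$. It is
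positive near $E$ and has at least $n-1$ positive eigenvalues everywhere.\\
(b) For all small $\epsilon>0$, we have $\cL(u-\epsilon)>0$ on
$\{u\geq\epsilon\}$.
\end{lemma}

\begin{proof}
Take $B$ from Theorem \ref{t:hir}. Multiplying the metric on $\calo(-B)$ by
$e^{-A\rho}$, $A\gg0$, makes its curvature positive on $\overline D_1$. Fix
$C>0$ with $\cL1\leq C\omega$. After replacing $B$ by a multiple, the function
$v:=|s_B|^2$ satisfies $dd^c\log\tilde v>C\omega$ on
$\overline D_1\setminus E$, and this form extends to a positive form across
$E$. Hence $\cL v>Cv\omega$ outside $E$.

Let $u$ be given by Proposition \ref{p:glue}, and define the metric on
$\calo(B)$ by $|s_B|^2=u$. Outside $E$, the form $\Theta$ is positive on
$\ker\partial\tilde u$, which proves (a). Property (b) follows on
$\overline D_0$ from $\cL u>Cu\omega$, and outside $D_0$ from compactness.
\end{proof}

Fix a small regular value $\epsilon>0$ of $u$ such that (b) holds and
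$\Theta>0$ on $\{u\leq2\epsilon\}$. Then $D:=\{u<\epsilon\}$ is a strictly
pseudoconvex neighbourhood of $E$.

For $z\in\C^*$, let $L_z$ be the flat line bundle whose sections are the
functions $h$ on $\tilde M$ with $h\circ\gamma=zh$. If $|z|^2=e^{b\ell}$, it
carries the metric $|h|^2e^{-bf}$. Then $L_z(-kB)$ carries the metric
$|h|^2e^{-bf}u^{-k}$, with curvature
\begin{equation}\label{eq:curv}
k\Theta+(b-k)\,dd^cf .
\end{equation}
By semicontinuity, a cohomology group of $F\otimes L_z$ on a compact space
which vanishes for one $z$ vanishes outside a closed discrete subset of
$\C^*$. We then say that it vanishes {\bf generically}.

\begin{proposition}\label{p:van}
For each large $k$ there is $b\in[k,k+1]$ such that
$H^1(M,L_z)=H^1(D,L_z)=0$ whenever $|z|^2=e^{b\ell}$.
\end{proposition}

\begin{proof}
{\bf Step 1:} The bundle $P:=L_{e^{\ell/2}}(-B)$ has curvature $\Theta$. By
Theorem \ref{t:van} (a), for each large $k$ the group $H^2(M,L_z(-kB))$
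vanishes generically. In Steps 2 and 3 we show that $H^1(M,L_z)$ vanishes
generically.

\step2 Let $n\geq3$. By Serre duality and Theorem \ref{t:van} (a),
$H^1(M,P^{-k})=0$. Thus $H^1(M,L_z(kB))=0$ for some $z$. We remove the
divisor one component at a time.

Write $B=\sum b_iE_i$, and let $B'=\sum b_i'E_i\neq0$ be effective. Choose $i$
for which $t:=b_i'/b_i$ is largest. Then $tB-B'$ is effective and does not
contain $E_i$. Since $-B$ is ample on $E_i$,
\[
B'\cdot E_i\cdot(-B)^{n-2}\leq-t\,E_i\cdot(-B)^{n-1}<0 .
\]
As $L_z$ is flat, this gives $H^0(E_i,L_z(B'))=0$. So $H^1(M,L_z(B'-E_i))$
injects into $H^1(M,L_z(B'))$. By induction, $H^1(M,L_z)=0$.

\step3 Let $n=2$. The surface $M$ is not K\"ahler. Otherwise $dd^cf=dd^cg$ for
a function $g$ on $M$, and $\Theta\leq0$ at a maximum point of $g+\log u$. By
the Enriques-Kodaira classification, a surface with $\chi(\calo)<0$ is
projective (\cite[Chapter VI]{BHPV}). Hence $\chi(L_z)=\chi(\calo_M)\geq0$.

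By the maximum principle, $H^0(M,L_z)=0$ for $|z|=1$, $z\neq1$. Since $B$ is a
curve, $H^2(M,L_z)$ is a quotient of $H^2(M,L_z(-kB))$. Both $H^0$ and $H^2$
thus vanish generically, and so does $H^1$.

\step4 Choose $b\in[k,k+1]$ such that $H^1(M,L_z)$ and $H^2(M,L_z(-kB))$
vanish on the whole circle $|z|^2=e^{b\ell}$. The sequence
\[
0\to L_z(-kB)\to L_z\to L_z|_{kB}\to0
\]
gives $H^1(kB,L_z)=0$. For large $k$, \eqref{eq:curv} and Theorem \ref{t:van}
(b) give $H^1(D,L_z(-kB))=0$. The same sequence on $D$ then gives
$H^1(D,L_z)=0$.
\end{proof}

Fix such $k$ and $b>0$, with $k$ so large that \eqref{eq:curv} is at least
$C_0\omega$ on $\{u\leq2\epsilon\}$. Here $C_0$ is the constant of Theorem
\ref{t:L2} (b).

\begin{corollary}\label{c:dec}
Let $X$ be $M$ or $D$, and use the weight $e^{-bf}$ on $\tilde X$. Every
$(0,1)$-form $\alpha$ with $\alpha,\db\alpha\in L^2(\tilde X)$ can be written
as
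\[
\alpha=\db s+\beta,\qquad \|s\|\leq C\|\alpha\|,\quad
\|\beta\|\leq C\|\db\alpha\| .
\]
\end{corollary}

\begin{proof}
For each $z$ on the circle $|z|^2=e^{b\ell}$, Theorem \ref{t:L2} (a) gives
$\|\alpha\|^2\leq CQ(\alpha)$ for $L_z$-valued forms on $X$. In the unitary
frame $e^{af}$, where $z=e^{a\ell}$, the operator $\db$ becomes
$\db+a\,\db f\wedge$. This is a bounded perturbation depending continuously on
$a$, so $C$ can be chosen independently of $z$.

The Fourier transform
\begin{equation}\label{eq:fourier}
\alpha\longmapsto\sum_{m\in\Z}z^{-m}(\gamma^m)^*\alpha
\end{equation}
identifies $L^2(\tilde X,e^{-bf})$ with the direct integral of the spaces
$L^2(X,L_z)$ over the circle, and it commutes with $\db$ and $\db^*$. Hence
the same estimate holds on $\tilde X$. Let $\beta$ be the projection of
$\alpha$ to $(\ker\db)^\perp\subset\ker\db^*$. The estimate bounds $\beta$,
and by the usual duality argument it gives the solution $s$ of
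$\db s=\alpha-\beta$.
\end{proof}

\subsection{The closed range estimate}

Let $\kappa$ be a smooth convex function with $\kappa(t)=0$ for $t\leq0$ and
$\kappa(t)=t-1$ for $t\geq2$. Put
\[
v:=e^f(u-\epsilon),\qquad \lambda:=bf+\kappa(v).
\]
By Lemma \ref{l:u} (b), the function $\kappa(v)$ is psh on $\tilde M$. It
vanishes on $\tilde D$ and is bounded on $\{f\leq0\}$. We equip $\tilde M$
with the complete metric $\omega$ and the weight $e^{-\lambda}$.

\begin{proposition}\label{p:closed}
There is $C$ such that for each $s\in C_c^\infty(\tilde M)$ one can find a
holomorphic function $h$ with $\|s-h\|\leq C\|\db s\|$.
\end{proposition}

\begin{proof}
Suppose that $\db$ does not have closed range. By Theorem \ref{t:L2} (c),
there are test $(0,1)$-forms $\alpha_j$ with $\|\alpha_j\|=1$ and
$Q(\alpha_j)\to0$, supported either all in $\{f<-j\}$ or all in $\{f>j\}$. We
shall write, on that set,
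\begin{equation}\label{eq:goal}
\alpha_j=\db g_j+o(1),\qquad \|g_j\|=O(1).
\end{equation}
This gives the contradiction
$1=\langle\db^*\alpha_j,g_j\rangle+o(1)\to0$.

On $\{f<0\}$ the weights $e^{-\lambda}$ and $e^{-bf}$ are comparable. So in
the first case \eqref{eq:goal} follows from Corollary \ref{c:dec} with $X=M$.
Consider the second case.

\step1 On $\tilde D$ we have $\lambda=bf$. By Corollary \ref{c:dec},
$\alpha_j=\db s_j+\beta_j$ there, with $\|s_j\|=O(1)$ and $\beta_j\to0$. Let
$\chi\in C_c^\infty(D)$ be equal to 1 near $E$, and put
\[
\xi_j:=\alpha_j-\db(\chi s_j)-\chi\beta_j=(1-\chi)\alpha_j-s_j\db\chi .
\]
Then $\xi_j$ is bounded, and
$\db\xi_j=(1-\chi)\db\alpha_j-\db\chi\wedge\beta_j\to0$. These forms vanish
over a fixed neighbourhood of $E$. We may therefore regard them as forms with
values in $F:=\calo(-k\tilde B)$, with the weight $e^{-\lambda}u^{-k}$, and
the same bounds hold. The norms and adjoints in Step 2 are those of $F$.

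\step2 The curvature of $F$ is \eqref{eq:curv} plus $dd^c\kappa(v)$. It is at
least $C_0\omega$ on $\{u\leq2\epsilon\}$. On $\{u\geq2\epsilon\}$ we have
$dd^c\kappa(v)\geq ce^f\omega$ for some $c>0$ when $f$ is large. So the
curvature is at least $C_0\omega$ on some set $\{f>R\}$, where Theorem
\ref{t:L2} (b) applies.

Complete the space of test $(0,1)$-forms on $\{f>R\}$ with respect to $Q$. By
the Riesz theorem, the completion contains $w_j$ with
$Q(w_j,\cdot)=\langle\xi_j,\cdot\rangle$. The forms $t_j:=\db^*w_j$ and
$\zeta_j:=\db w_j$ are bounded in $L^2$, and on $\{f>R\}$ they satisfy
\[
\xi_j=\db t_j+\db^*\zeta_j,\qquad \db\zeta_j=0 .
\]
Let $\sigma_j$ be a cut-off function, equal to 1 on $\{f\geq j\}$ and to 0 on
$\{f\leq j/2\}$, with $|d\sigma_j|=O(1/j)$. For $j>2R$ we get, on all of
$\tilde M$,
\[
\sigma_j\xi_j=\db(\sigma_jt_j)+\db^*(\sigma_j\zeta_j)+o(1),
\qquad \db(\sigma_j\zeta_j)\in L^2 .
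\]
Thus $\sigma_j(t_j+\zeta_j)$ lies in the maximal domain of $\db+\db^*$. By
density of test forms, $\db(\sigma_jt_j)$ and $\db^*(\sigma_j\zeta_j)$ are
both in $L^2$, and they are orthogonal. Pairing with the second one, we obtain
\[
\|\db^*(\sigma_j\zeta_j)\|^2=
\langle\db(\sigma_j\xi_j),\sigma_j\zeta_j\rangle
+o(1)\,\|\db^*(\sigma_j\zeta_j)\| .
\]
Since $\db(\sigma_j\xi_j)\to0$, it follows that
$\db^*(\sigma_j\zeta_j)\to0$. Hence $\xi_j=\db t_j+o(1)$ on $\{f>j\}$. As $u$
is bounded, the norm of $F$ dominates the original one. So \eqref{eq:goal}
holds with $g_j=\chi s_j+t_j$.
\end{proof}

\subsection{Separation of points}

Let $E^*$ be the union of those connected components of $E$ which contain a
loop with non-zero period of $\theta$. Let $\m$ be the space of holomorphic
functions on $\tilde M$ which vanish on $\tilde E^*$ and tend to 0 uniformly
as $f\to-\infty$. This space is $\gamma$-invariant.

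\begin{theorem}\label{t:sep}
The functions in $\m$ separate the points of $\tilde M\setminus\tilde E$, and
have no common zeros there.
\end{theorem}

\begin{proof}
If $x$ is a common zero, then so is $\gamma x$. Hence the second statement
follows from the first.

\step1 Let $x\neq y$ be points outside $\tilde E$. Choose $\epsilon$ smaller
than $u(x)$ and $u(y)$. We may assume that $v(x)\geq v(y)>0$. Take a small
ball around $x$ which avoids a neighbourhood of $y$, with coordinates $w$
centred at $x$. Since $v$ is strictly psh there, we have
$v\geq2\operatorname{Re}q+c|w|^2$, with equality at $x$, for some holomorphic
polynomial $q$ and some $c>0$.

Put $\Lambda:=e^{m\ell}$, with $m\gg0$. Pulling back by $\gamma^m$, we see
that Proposition \ref{p:closed} holds with the same constant for the weight
$\lambda_m:=bf+\kappa(\Lambda v)$. Apply it to $s=\chi e^{\Lambda q}$, where
$\chi$ is supported in the ball and equals 1 near $x$. We get a holomorphic
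function $h$ with
\[
\int_{\tilde M}|s-h|^2e^{-\lambda_m}\omega^n\leq Ce^{-c'\Lambda},\qquad c'>0 .
\]
The function $s-h$ is holomorphic near $x$ and $y$. The mean value inequality
on balls of radius $1/\Lambda$ gives
$|s-h|^2e^{-\Lambda v}\leq C\Lambda^{2n}e^{-c'\Lambda}$ at these two points.
Since $|s(x)|^2=e^{\Lambda v(x)}$ and $s(y)=0$, we get $|h(x)|>|h(y)|$ for
large $m$.

\step2 It remains to check that $h\in\m$. The function $h$ is square
integrable with weight $e^{-bf}$ on $\{f\leq0\}$ and on $\tilde D$. By the
mean value inequality, $|h|=O(e^{bf/2})$ as $f\to-\infty$.

Suppose that $|z|=1$ and $z$ is not a root of unity. By the maximum
principle, a section of $L_z$ on the reduced space $E^*$ is locally constant,
and so it is zero. Hence $H^0(E^*,L_z)$ vanishes generically. For almost all
$z$ on the circle $|z|^2=e^{b\ell}$, the Fourier component \eqref{eq:fourier}
of $h|_{\tilde D}$ is a holomorphic section of $L_z$ over $D$, and it
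therefore vanishes on $E^*$. By Fourier inversion, $h$ vanishes on
$\tilde E^*$.
\end{proof}

\section{Contraction of the exceptional set}\label{s:last}

\subsection{Monodromy on the exceptional set}\label{s:mono}

\begin{theorem}\label{t:mono}
The set $E^*$ is empty.
\end{theorem}

\begin{proof}
{\bf Step 1:} Suppose that $E^*\neq\emptyset$. The ideal sheaf generated by
$\m$ is coherent and $\gamma$-invariant, so it descends to $M$. By Theorem
\ref{t:sep}, its zero set lies between $E^*$ and $E$. Applying Theorem
\ref{t:hir} again, we may assume that this ideal is $\calo(-Z)$ for an
effective divisor $Z$. We keep the letters $E$, $E^*$ for the preimages, and
write $B$ for the new divisor given by that theorem. The components of $E$ are
smooth and projective.

Choose countably many $h_j\in\m$ generating $\calo(-\tilde Z)$. Scale them so
that $G_0:=\sum|h_j|^2$ converges uniformly on each set $\{f\leq r\}$. Then
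choose $\epsilon_k>0$ so that the same holds for
\[
G:=\sum_{k\geq0}\epsilon_k\,G_0\circ\gamma^k .
\]
Both $G_0$ and $G$ tend to 0 as $f\to-\infty$. Fix a metric on $\calo(Z)$,
and let $\alpha$ be the curvature of $\calo(-Z)$. Write $G_0=|s_Z|^2e^{w_0}$
and $G=|s_Z|^2e^{w_1}$. Then
\begin{equation}\label{eq:dom}
w_1\geq w_0\circ\gamma^k+\log\epsilon_k\qquad(k\geq0).
\end{equation}
Apply the maximum principle to the quotients $h_j/s_Z$ on finitely many
polydiscs in $M$ and on their lifts. It shows that $w_0$ and $w_1$ are smooth,
and bounded above on $\{f\leq0\}$. For $w=w_0,w_1$, the form
$T_w:=\alpha+dd^cw$ is semipositive.

\step2 We claim that, for $w=w_0,w_1$,
\begin{equation}\label{eq:mass}
\int_{\tilde Z\cap\{f\leq0\}}T_w^{n-1}<\infty .
\end{equation}
The function $\psi:=w+\log|s_Z|^2$ is psh, and $dd^c\psi=[\tilde Z]+T_w$. Let
$\sigma\geq0$ be smooth, equal to 1 on $\{f\leq0\}$ and to 0 on $\{f\geq1\}$.
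The function $\psi_A:=\max(\psi,-A)$ equals $-A$ for $f\ll0$, so
$\sigma\cdot(\psi_A+A)$ has compact support. So does $d^c\sigma$. By Stokes'
formula,
\[
\int\sigma\,dd^c\psi_A\wedge T_w^{n-1}
=\int(\psi_A+A)\,dd^c\sigma\wedge T_w^{n-1}
=\int\psi_A\,dd^c\sigma\wedge T_w^{n-1}.
\]
The right side stays bounded as $A\to\infty$, because $\psi$ is locally
integrable. Passing to the weak limit proves \eqref{eq:mass}.

\step3 Let $Y\to M$ be a holomorphic map from a projective manifold of
dimension $d\geq1$. Put $\tilde Y:=Y\times_M\tilde M$ and
$\nu:=\int_Y\alpha^d$. By the $dd^c$-lemma on $Y$, there is a pluriharmonic
function $t$ on $\tilde Y$ such that $t-f$ is $\gamma$-invariant. Choose
$\varrho\in C_c^\infty(\R)$ with $\varrho\geq0$ and $\int\varrho=1/\ell$. The
forms
\[
\Omega_m:=\varrho(t+m\ell)\,dt\wedge d^ct,\qquad m\in\Z,
\]
are closed, semipositive and compactly supported, and they are permuted by
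$\gamma$. For smooth $w$ with $T_w\geq0$, consider the Monge-Amp\`ere energy
\[
\cE_m(w):=\sum_{i=0}^{d-1}\int_{\tilde Y}
w\;T_w^i\wedge\alpha^{d-1-i}\wedge\Omega_m .
\]
We have $\cE_m(w\circ\gamma^k)=\cE_{m-k}(w)$. Integration by parts gives the
standard identity
\[
\cE_m(w)-\cE_m(w')=\sum_{i=0}^{d-1}\int_{\tilde Y}
(w-w')\,T_w^i\wedge T_{w'}^{d-1-i}\wedge\Omega_m .
\]
So $\cE_m$ is monotone, and adding a constant to $w$ changes it by an amount
independent of $m$. Therefore \eqref{eq:dom} implies
\begin{equation}\label{eq:mon}
\cE_m(w_1)\geq\cE_{m-k}(w_0)-C_k\qquad\text{for all }m .
\end{equation}

Let $\eta$ be the convolution of $\varrho$ with $\max(\ell-|s|,0)$. Then
$\eta\geq0$, $\sum_m\eta(s+m\ell)=1$, and
$\eta''(s)=\varrho(s+\ell)-2\varrho(s)+\varrho(s-\ell)$. Integrate
$\eta(t+m\ell)(T_w^d-\alpha^d)$ by parts, using $dd^ct=0$. This gives
\begin{equation}\label{eq:second}
\cE_{m+1}(w)-2\cE_m(w)+\cE_{m-1}(w)
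=\int_{\tilde Y}\eta(t+m\ell)\,T_w^d-\nu .
\end{equation}

\step4 Let $Y$ be the normalization of a curve in $E^*$. Then
$\cE_m(w_0)=\int w_0\,\Omega_m$ is bounded above as $m\to+\infty$. By
\eqref{eq:second}, its second differences are at least $-\nu$. Hence
$\nu\geq0$. This means that $-Z$ is nef on every component of $E^*$.

Let $Z^*$ and $B^*$ be the parts of $Z$ and $B$ supported on $E^*$. Both have
support equal to $E^*$, so $Z^*-\delta B^*$ is effective for some $\delta>0$.
Products of nef classes on a projective manifold are non-negative, and so
\[
Z^*\cdot(-Z)^{n-1}-\delta^nB^*\cdot(-B)^{n-1}
=(Z^*-\delta B^*)\cdot\sum_{i=0}^{n-1}(-Z)^i(-\delta B)^{n-1-i}\geq0 .
\]
Since $B^*\cdot(-B)^{n-1}>0$, some irreducible component $Y$ of $E^*$ has
$\nu=Y\cdot(-Z)^{n-1}>0$.

\step5 Apply Step 3 to this component. By \eqref{eq:mass}, for $w=w_0,w_1$ the
integrals in \eqref{eq:second} are summable over $m\geq0$. Hence there are
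real numbers $a_0,a_1$ such that
\[
\cE_m(w_i)=-\tfrac\nu2m^2+a_im+o(m),\qquad m\to+\infty .
\]
Substituting this into \eqref{eq:mon}, we get $a_1\geq a_0+k\nu$ for every
$k\geq0$. This is impossible, because $\nu>0$.
\end{proof}

\subsection{Smoothness of the contraction}\label{s:smooth}

\begin{theorem}\label{t:smooth}
The space $M_0$ is smooth.
\end{theorem}

\begin{proof}
{\bf Step 1:} By Theorem \ref{t:mono}, the covering $\tilde M\to M$ is trivial
over a neighbourhood of $E$. It descends to a $\Z$-covering
$\tilde M_0\to M_0$, and the functions in $\m$ descend by normality. They
separate points outside the discrete set $\tilde S$, so $\tilde M_0$ has no
compact analytic subsets of positive dimension. Adding a function on $M$ to
$f$, we may assume that $f$ descends and that $\{f=0\}$ avoids $\tilde S$. The
singular set of $\tilde M_0$ is $\gamma$-invariant. It is therefore enough to
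show that it has only finitely many points in some set $\{f<-r\}$.

Choose a finite tuple $F$ of functions in $\m$ with $|F|>1$ on $\{f=0\}$. The
set $K:=\{f\leq0,\ |F|\geq\frac12\}$ is compact. By the Noether property near
$K\times K$, there is a finite tuple $G$ in $\m$ such that $\Phi:=(F,G)$ is
injective on $K\setminus\tilde S$. Put
\[
X:=\{f<0,\ |F|<1\},\qquad N:=X\cap\Phi^{-1}(0).
\]
The set $X$ contains $\{f<-r\}$ for large $r$.

\step2 Let $W$ be the product of the unit ball in the target of $F$ with the
target of $G$. The map $\Phi:X\setminus N\to W\setminus0$ is proper, and hence
finite. By the theorems of Remmert and Remmert-Stein, the closure $V$ of its
image is an analytic subset of $W$ of pure dimension $n$.

Since $G$ is bounded on $X$, the set $V\cap\{|F|\leq\frac12\}$ is compact.
Every irreducible component of $V$ therefore meets $\{|F|>\frac12\}$. Over
this region $\Phi$ is injective outside a finite set. So $\Phi$ has degree one
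over each component, and it identifies the normal space $X\setminus N$ with
$V'\setminus N'$. Here $V'$ is the normalization of $V$, and $N'$ is the
finite preimage of $0$.

The singular set of $V'$ is analytic and countable, hence discrete. It has
finitely many points over the compact set $V\cap\{|F|\leq\frac12\}$. As
$K\cap\tilde S$ is finite as well, $X\setminus N$ has finitely many singular
points.

\step3 It remains to show that $N$ is finite. It is an analytic set, closed in
$\tilde M_0$ and contained in $\{f<0\}$. Each $h\in\m$ attains its maximum
modulus on every irreducible component of $N$, so it is constant there. Hence
$N$ is discrete. The embedding $X\setminus N\to V'$ extends holomorphically to
$X$ and sends $N$ to $N'$. The extension has discrete fibres and $V'$ is
normal, so it is an open map. Being injective on $X\setminus N$, it is
injective on $X$. Thus $N$ is finite.
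\end{proof}

\subsection{Proof of the main theorem}\label{s:proof}

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) of Theorem
\ref{t:main} are Corollary \ref{c:12} and Proposition \ref{p:smooth}.

\medskip\noindent{\bf (iii)$\Rightarrow$(iv):}
Let $\theta$ be arbitrary, and construct $\mu:M\to M_0$ as in Subsection
\ref{s:setup}. For fixed $\phi$, condition (iii) is stable under $C^1$-small
changes of $\theta$, and the space $M_0$ depends only on $\phi$. Approximating
$[\theta]$ by a rational class and applying Theorem \ref{t:smooth}, we find
that $M_0$ is smooth.

Now return to the original $\theta$. A punctured ball around a point of $S$ is
simply connected, and its fundamental group surjects onto that of the preimage
of the whole ball in $M$. So $\theta$ is exact near $E$. After a change
$(\theta,\phi)\mapsto(\theta+dg,e^g\phi)$ with $g$ supported in $D_0$, the
form $\theta$ vanishes near $E$ and descends to $M_0$. For $A\gg0$, the
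function $v:=e^{A\rho}$ satisfies
\[
\cL v\geq v\,dd^c(f+A\rho)>0\quad\text{near }\mu(\overline D_1).
\]
Apply Proposition \ref{p:glue} to its pullback. The resulting function $u$ is
a multiple of $v$ near $E$, so it descends to a smooth positive LCK potential
on $M_0$.

\medskip\noindent{\bf (iv)$\Rightarrow$(i):}
Let $\phi_0$ be a potential on $M_0$. We may assume that its Lee form vanishes
on a neighbourhood $U$ of $S$, and that $\theta$ is the pullback of this Lee
form. Take $M'\to M$ and $B$ from Theorem \ref{t:hir}. Choose the metric on
$\calo(B)$ so that $|s_B|=1$ outside a compact subset of the preimage of $U$.
Then $\cL\log|s_B|^2$ is the sum of $[B]$ and a smooth form which is positive
near $B$. For $A\gg0$, the current $\cL(A\phi_0+\log|s_B|^2)$ on $M'$
therefore dominates a Hermitian form. The direct image of a large multiple of
$A\phi_0+\log|s_B|^2$ is a singular LCK potential on $M$. \qed

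\subsection{Degenerate potentials}

\begin{example}\label{e:sharp}
Let $n\geq3$, and let $X$ be the blow-up of $\mathbb P^{n-1}$ at a point, with
exceptional divisor $F$ and hyperplane class $H$. Put $A:=\calo(H+F)$. Let
$\tilde M$ be the complement of the zero section in $A^{-1}$, and let $M$ be
its quotient by fibrewise multiplication by 2. Since $A$ has degree 1 on a
general line, $\tilde M$ is simply connected. Denote by $\tilde F$ the part of
$\tilde M$ over $F$.

The bundle $A^2(-3F)=\calo(2H-F)$ is very ample. A basis of its sections gives
holomorphic functions $s_i$ on $\tilde M$ which are homogeneous of degree 2.
The function $\tilde u:=\sum|s_i|^2$ is automorphic, vanishes exactly on
$\tilde F$, and is strictly psh elsewhere. Thus $\cL u>0$ on $\{u>0\}$. By the
\L ojasiewicz inequality, $\cL u\geq cu^q\omega$ for some $c,q>0$. Hence
\[
d_{N\theta}d^c_{N\theta}(u^N)\geq Nc\,u^{N-1+q}\,\omega .
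\]
Given $p>1$, a small multiple of $u^N$ with $N\gg0$ satisfies the inequality
in (ii) for the Lee form $N\theta$.

Nevertheless, $M$ is not bimeromorphic to any LCK manifold $M_0$ with
potential. Such a bimeromorphic map $M\to M_0$ would be holomorphic and would
induce an isomorphism of fundamental groups (\cite{OV3}). It would lift to a
$\Z$-equivariant map $\tilde M\to\tilde M_0$ of universal coverings. A
holomorphic function on $\tilde M$ is a Laurent series with coefficients in
the spaces $H^0(X,A^k)$. These are zero for $k<0$, and their elements vanish
on $F$ for $k>0$. So every holomorphic function is constant on $\tilde F$. On
the other hand, holomorphic functions separate the points of $\tilde M_0$, by
Theorem \ref{t:sep}. Hence $\tilde F$ would be mapped to a single point, fixed
by the deck group. This is impossible.
\end{example}

\end{document}
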